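\documentclass[11pt, oneside]{amsart}
\usepackage[text={5.58in,8.5in},centering,letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Weakly reducible genus-three trisections]{A short proof that manifolds with weakly reducible genus-three trisections are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aranda and Zupan showed that a weakly reducible genus-three trisection is reducible or contains a five-chain, and they deduced Meier's conjecture for these trisections. We give a short proof of their theorem. Its nine cases are replaced by two applications of one fact about Dehn fillings, which we derive from the wave theorem for genus-two Heegaard diagrams. The five-chain then exhibits the 4-manifold as a double.
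\end{abstract}

\maketitle

\section{Introduction}

The trisections of Gay and Kirby~\cite{GK} order closed smooth 4-manifolds by genus, much as Heegaard splittings order 3-manifolds, and the beginning of the list is known. In genus at most one, there are only $S^4$, $S^1\times S^3$, and $\pm\CP^2$. Genus two was settled by Meier and Zupan, and in the unbalanced case by Meier, Schirmer, and Zupan.

\begin{theorem}\cite{GK,MSZ,MZ}\label{thm:two}
A 4-manifold with a trisection of genus at most two is diffeomorphic to $S^4$, $S^2\times S^2$, or a connected sum of copies of $\pm\CP^2$ and $S^1\times S^3$.
\end{theorem}

New manifolds appear in genus three. For $p\geq 0$, surgery on a loop representing $p\in\pi_1(S^1\times S^3)$ yields the spun lens space $S_p$ or its sibling $S_p'$, depending on the framing. Meier found genus-three trisections of these manifolds and proposed that they complete the list.

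\begin{conjecture}\cite{meier}
Every 4-manifold with a genus-three trisection is diffeomorphic to $S_p$, $S_p'$, $S^4$, or a connected sum of copies of $\pm\CP^2$, $S^1\times S^3$, and $S^2\times S^2$.
\end{conjecture}

This paper gives a new proof of the following theorem of Aranda and Zupan.

\begin{theorem}\cite[Theorem 1.3]{AZ}\label{thm:main}
Let $\T$ be a weakly reducible genus-three trisection of $X$. Then $\T$ is reducible or contains a five-chain. Moreover, $X$ is diffeomorphic to $S_p$, $S_p'$, $S^4$, or a connected sum of copies of $\pm\CP^2$, $S^1\times S^3$, and $S^2\times S^2$.
\end{theorem}

Write $\Sigma$ for the central surface of $\T$ and $H_\alpha$, $H_\beta$, $H_\gamma$ for the handlebodies of its spine. The trisection is \emph{reducible} if some essential curve in $\Sigma$ bounds a disk in all three. It is \emph{weakly reducible} if a non-separating curve that bounds a disk in one of them is disjoint from a non-separating curve that bounds disks in the other two. A \emph{five-chain} is a sequence $\gamma_2,\beta_1,\alpha_1,\gamma_1,\beta_2$ of curves in a diagram for $\T$ such that consecutive curves meet once, all other pairs are disjoint, and $\alpha_1\cup\beta_2\cup\gamma_2$ bounds a pair of pants in $\Sigma$.

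The proof in~\cite{AZ} uses thin position to pass to a genus-two Heegaard triple and then treats nine cases. These call on surgery theorems of Gabai and Scharlemann, on lemmas of Cho and Koda, and on an extension of the twenty-page argument for~\cite[Proposition 3.1]{MZ}. The 4-manifold is identified by means of $\star$-trisections.

The proof here rests on one observation. A weak reduction presents $H_\alpha\cup H_\beta$ and $H_\alpha\cup H_\gamma$ as Dehn fillings of the \emph{same} manifold, a genus-two handlebody with one 2-handle attached. If $\T$ is irreducible, at most one filling of this manifold is a connected sum of copies of $S^1\times S^2$ (Proposition~\ref{prop:slope}), so the two slopes agree. A second application of that proposition leads to the five-chain, from which we read off a handle decomposition of $X$. Beyond textbook material, the first assertion of Theorem~\ref{thm:main} needs only the wave theorem, the handle addition lemma, and a theorem of Nielsen on the free group of rank two. Theorem~\ref{thm:two} is used only to name $X$ when $\T$ is reducible. That use cannot be avoided, since a stabilization of any genus-two trisection is weakly reducible.

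\begin{remark}
No result of~\cite{AZ} is assumed, but we owe several ideas to that paper. Step~1 of Section~\ref{sec:proof} reproves its Proposition 3.9, the conclusions of Steps~3 and~4 occur in the last case of its main proof, and a remark in its Section 5 suggests using Kirby diagrams. The use of Dehn surgery to detect reducible trisections goes back to~\cite{MSZ,MZ}. Proposition~\ref{prop:slope} is known (see Remark~\ref{rmk:known}), and the method by which we prove it, finding the filling slope from a horizontal wave, is due to Berge~\cite{berge}. We do not treat the extension of Theorem~\ref{thm:main} to dependent triples given in~\cite{AZ}.
\end{remark}

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:technical} contains three elementary lemmas, and Section~\ref{sec:waves} proves the proposition on Dehn fillings. Section~\ref{sec:five} identifies the 4-manifolds that arise, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

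\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and orientable. We write $Y_k=\#^k(S^1\times S^2)$, with $Y_0=S^3$. A trisection divides a closed 4-manifold into three sectors $\natural^{k_i}(S^1\times D^3)$, whose boundaries are $H_\alpha\cup H_\beta$, $H_\beta\cup H_\gamma$, and $H_\gamma\cup H_\alpha$. We place no restriction on the $k_i$.

A \emph{curve} is an essential simple closed curve in a surface. A curve $e$ in the boundary $F$ of a handlebody $H$ is a \emph{meridian} if it bounds a disk in $H$, \emph{primitive} if it meets some meridian transversely in one point, and \emph{disk-busting} if it meets every meridian. A \emph{cut system} for $H$ is a set of disjoint meridians that cut $F$ into a connected planar surface.

We write $H[e]$ for $H$ with a 2-handle attached along $e$. Its boundary is the compressed surface $F_e$. We shrink the two disks added in the compression to points, called \emph{scars}, so that a curve in general position in $F_e$ is also a curve in $F-e$. If $e$ is a non-separating meridian, then $F_e$ bounds the handlebody obtained by cutting $H$ along a disk bounded by $e$, and meridians of that handlebody are meridians of $H$.

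\begin{theorem}[Handle addition~\cite{jaco}]\label{thm:jaco}
If $e$ is disk-busting in a genus-two handlebody $H$, then the boundary of $H[e]$ is incompressible.
\end{theorem}

Let $\mu$ and $\delta$ be transverse multicurves in $F$. The components of $\mu-\delta$ and $\delta-\mu$ are \emph{edges}, and the components of $F-(\mu\cup\delta)$ are \emph{faces}. The pair $(\mu,\delta)$ is \emph{tight} if every face is a disk and none is a bigon. A \emph{wave} at a component $e$ of $\mu$ or $\delta$ is an arc, with interior in a face, that joins two different edges of $e$ and meets $e$ from the same side at both ends.

\begin{theorem}[Wave theorem~\cite{HOT,NO}]\label{thm:wave}
Every tight genus-two Heegaard diagram of $S^3$ or $S^1\times S^2$ has a wave.
\end{theorem}

The case of $S^3$ is due to Homma, Ochiai, and Takahashi, and that of $S^1\times S^2$ to Negami and Okita. The standard diagrams excepted in those papers are disconnected, so they are not tight.

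Suppose $\delta=\{\delta_1,\delta_2\}$ is a cut system for a genus-two handlebody $H$. Cutting $F$ along $\delta$ gives a sphere $F|\delta$ with four boundary circles $\delta_1^\pm,\delta_2^\pm$. Let $\omega\subset F|\delta$ be an arc with both ends on one of them, say $\delta_1^+$. \emph{Surgery along $\omega$} produces the two circles that form the frontier of a neighborhood of $\delta_1^+\cup\omega$. Each consists of a copy of $\omega$ and a copy of one of the two arcs of $\delta_1-\partial\omega$. Exactly one of them separates $\delta_1^+$ from $\delta_1^-$ in $F|\delta$, and substituting this one for $\delta_1$ gives another cut system for $H$.

\begin{theorem}[Nielsen~\cite{nielsen}]\label{thm:nielsen}
If $u$ belongs to a basis of the free group $\langle x,y\rangle$ and the exponent sum of $y$ in $u$ is zero, then $u$ is conjugate to $x^{\pm1}$.
\end{theorem}

This is usually stated as follows: an automorphism of $\langle x,y\rangle$ that acts trivially on $\Z^2$ is inner~\cite[Proposition I.4.5]{LS}. To obtain the form above, complete $u^{\pm1}$ to a basis with the same image in $\Z^2$ as $(x,y)$.

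\section{Technical lemmas}\label{sec:technical}

The first two lemmas use the fact that if a one-holed torus $N\subset\partial H$ contains a non-separating meridian $m$, then $\partial N$ bounds a disk in $H$, being a band sum of two copies of $m$.

\begin{lemma}\label{lem:reduce}
A trisection of genus at least two is reducible if either
\begin{enumerate}
\item a one-holed torus $N\subset\Sigma$ contains a non-separating meridian of each of the three handlebodies, or
\item some curve is a meridian of two of the handlebodies and is a meridian or primitive in the third.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the curve $\partial N$ is a meridian of all three. In (2), if the curve is primitive in the third handlebody, apply (1) to a neighborhood of its union with a meridian that it meets once.
\end{proof}

\begin{lemma}\label{lem:three}
Let $e$ be a curve in the boundary of a genus-two handlebody $H$, and suppose that $H[e]$ embeds in some $Y_k$. Then $e$ is disk-busting, a meridian, or primitive.
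\end{lemma}

\begin{proof}
Suppose $e$ misses a meridian $m$. If $e$ separates, then $m$ lies in a one-holed torus bounded by $e$, where it is boundary-parallel or non-separating. Either way $e$ is a meridian.

If $e$ does not separate, we may assume that $m$ does not either. Indeed, a separating meridian splits $H$ into two solid tori, and we can use a meridian of the one that misses $e$. Cutting along $m$ leaves a solid torus $V$ with $e\subset\partial V$. Unless $e$ bounds a disk in $V$, it winds $n\geq1$ times around $V$. Then $V[e]$ has sphere boundary and fundamental group $\Z/n$, which is therefore a free factor of the free group $\pi_1(Y_k)$. So $n=1$ and $e$ is primitive.
\end{proof}

\begin{lemma}\label{lem:move}
Let $(\mu,\delta)$ be a tight genus-two Heegaard diagram with a wave $\omega$ at $\delta_1$. Then $\omega$ cuts off from $F|\delta$ an annulus containing $\delta_2^+$ or $\delta_2^-$. Consequently, the two curves produced by surgery along $\omega$ form a cut system for the same handlebody as $\delta$, one of them is parallel to $\delta_2$, and each meets $\mu$ fewer times than $\delta_1$ does.
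\end{lemma}

\begin{proof}
Say $\partial\omega\subset\delta_1^+$. Both arcs of $\delta_1^+-\partial\omega$ meet $\mu$, by the definition of a wave. Of the two pieces into which $\omega$ cuts $F|\delta$, one piece $R$ contains at most one of the other three boundary circles. If $R$ is a disk, an outermost edge of $\mu$ in $R$ gives a bigon. If $R$ is an annulus containing $\delta_1^-$, then, as there are no bigons, every edge of $\mu$ leaving $\delta_1^-$ ends on $\delta_1^+\cap R$. This is impossible, because $\delta_1^+$ and $\delta_1^-$ meet $\mu$ equally often and $\delta_1^+-R$ also meets $\mu$. So $R$ is as claimed, and the rest follows from the description of surgery in Section~\ref{sec:prelim}.
\end{proof}

\section{Waves and Dehn fillings}\label{sec:waves}

\begin{proposition}\label{prop:slope}
Let $d$ be a non-separating disk-busting curve in the boundary $F$ of a genus-two handlebody $H$. Then there is at most one slope on the torus $F_d$ along which Dehn filling of $H[d]$ yields one of the manifolds $Y_k$. For such a slope, $k\leq1$.
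\end{proposition}

We first describe the one kind of diagram that needs attention. Let $\mu$ be a cut system for $H$. An oriented multicurve $\delta$ is \emph{positive} if each of its edges runs in $F|\mu$ from some $\mu_i^+$ to some $\mu_j^-$, and we say such an edge has \emph{type} $ij$. In this case every edge of $\mu$ with ends on $\delta$ joins the left side of $\delta$ to the right side. There are as many edges of type $12$ as of type $21$.

Call a positive multicurve $\delta$ \emph{square} if all four types occur. Four edges, one of each type, then cut $F|\mu$ into two disks, and every other edge of $\delta$ is parallel to one of these four. So $(\mu,\delta)$ is tight, and its faces are two octagons and some rectangles. Each octagon meets each circle $\mu_i^\pm$ in one edge. Its edges in $\delta$ have types $11,12,22,21$ in cyclic order, and it lies alternately to their left and to their right. An arc in an octagon is \emph{horizontal} if it joins the edges of types $11$ and $22$, and \emph{vertical} if it joins those of types $12$ and $21$. Rectangles contain no waves, and the two octagons lie on opposite sides of the family of parallel edges of type $11$. Thus:
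\begin{itemize}
\item[($*$)] If $\delta$ is square, every wave of $(\mu,\delta)$ is horizontal or vertical. Horizontal arcs end on the left side of $\delta$ in one octagon and on the right side in the other.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
Let $\sigma$ be a slope whose filling is $Y_k$. If $k\geq2$, the surjection $\pi_1(H)\to\pi_1(Y_k)$ of free groups is an isomorphism. It kills $d$, so $d$ is a meridian by Dehn's lemma and is not disk-busting. Hence $k\leq1$.

Fix a cut system $\mu$ for $H$, independent of $\sigma$, that minimizes $|\mu\cap d|$. The pair $(\mu,d)$ is tight, since a bigon would contradict minimality and a face other than a disk would contain a meridian. It has no wave at $\mu$, since surgery along such a wave would lower $|\mu\cap d|$.

An arc that meets $d$ only in its ends, both on the same side, becomes a loop in $F_d$ based at a scar. Disjoint arcs on opposite sides of $d$ become disjoint loops, which have the same slope if both are essential.

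\smallskip
\noindent\emph{Step 1: The slope $\sigma$ is represented by a wave $\omega$ at $d$.}
Choose a curve $b\subset F-d$ of slope $\sigma$ that minimizes $|\mu\cap b|$. Then $\{d,b\}$ is a cut system for a handlebody $H'$ with $H\cup H'=Y_k$. The diagram $(\mu,d\cup b)$ is tight, so it has a wave $\omega$ by Theorem~\ref{thm:wave}. A wave at $b$ would contradict the choice of $b$, by Lemma~\ref{lem:move}. A wave at $\mu$ would have both ends on one edge of $(\mu,d)$, so it would cut a disk off a face of $(\mu,d)$, and $b$ would form a bigon with $\mu$ in that disk. So $\omega$ is a wave at $d$. By Lemma~\ref{lem:move}, surgery along $\omega$ produces a curve parallel to $b$. Hence $\omega$ becomes a loop of slope $\sigma$ in $F_d$.

\smallskip
\noindent\emph{Step 2: Either $\sigma$ is determined by $(\mu,d)$, or $d$ is square.}
Suppose some edge of $\mu$ has both ends on the same side of $d$. The two sides carry equally many ends, so the edges of $\mu$ include loops at both scars of $F_d$. All of these loops are essential. Otherwise, an innermost disk bounded by one of them could not contain the other scar, which has a loop of its own, and so it would be a bigon. Hence the loops have a common slope. As $\omega$ misses those at the opposite scar, this slope is $\sigma$.

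If there is no such edge, then $d$ crosses each $\mu_i$ always in the same direction, and we label the circles $\mu_i^\pm$ so that $d$ is positive. Each face meets positive and negative circles alternately, and it meets no circle twice because there is no wave at $\mu$. So the faces are rectangles and octagons. They are not all rectangles, since $\chi(F)\neq0$, and an octagon has edges of all four types. Thus $d$ is square.

\smallskip
When $d$ is square, ($*$) shows that horizontal waves represent at most one slope. The next step therefore completes the proof.

\smallskip
\noindent\emph{Step 3: If $d$ is square, then $\omega$ is not vertical.}
Consider pairs $(\delta,\nu)$ in which $\delta$ is a square multicurve contained in a cut system $\hat\delta$ for $H'$, the diagram $(\mu,\hat\delta)$ is tight, and $\nu$ is a wave of $(\mu,\hat\delta)$ that is a vertical arc for $\delta$. If $\omega$ is vertical, then $(d,\omega)$ is such a pair. Take one in which $\delta$ has the fewest edges of type $12$.

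Let $e$ be the component of $\delta$ containing $\partial\nu$. By Lemma~\ref{lem:move}, surgery along $\nu$ turns $e$ into a cut system $\varepsilon=\{\varepsilon_1,\varepsilon_2\}$ for $H'$. The surgery replaces two edges, of types $12$ and $21$, by an edge of type $11$ in $\varepsilon_1$ and an edge of type $22$ in $\varepsilon_2$. So $\varepsilon$ is positive and has fewer edges of type $12$ than $\delta$. The two new edges are joined, within a face of $(\mu,\varepsilon)$, by a short arc $h$ crossing $\nu$.

Suppose $\varepsilon$ has no edge of type $12$. Then $\varepsilon_i$ meets only $\mu_i$, say $n_i\geq1$ times, and $H_1(Y_k)=\Z/n_1\oplus\Z/n_2$. So $n_1=n_2=1$, and $e$ has just two edges, of types $12$ and $21$. Since $\delta$ is square, it must have a second component with edges of types $11$ and $22$. That component has nonzero algebraic intersection with both $\mu_1$ and $\mu_2$. But it is parallel to $\varepsilon_1$ or $\varepsilon_2$ by Lemma~\ref{lem:move}, a contradiction.

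Therefore $\varepsilon$ is square, and $h$ is horizontal. Say $h$ joins the left sides of $\varepsilon_1$ and $\varepsilon_2$. By Theorem~\ref{thm:wave}, the diagram $(\mu,\varepsilon)$ has a wave $\nu'$, and by minimality $\nu'$ is not vertical. So it is horizontal. Its ends lie on a single curve, so it is in the octagon that does not contain $h$, and by ($*$) it ends on the right side of some $\varepsilon_i$. By Lemma~\ref{lem:move}, it cuts off from $F|\varepsilon$ an annulus containing one side of the other curve $\varepsilon_j$. This cannot be the left side of $\varepsilon_j$, which $h$ joins to the left side of $\varepsilon_i$. Nor can it be the right side of $\varepsilon_j$, which an edge of $\mu$ joins to a left side. This contradiction finishes the proof.
\end{proof}

\begin{remark}\label{rmk:known}
A reader willing to quote deeper results may skip the proof of uniqueness above. By~\cite[Theorem 5.1]{MSZ}, a knot in $Y_k$ with a non-trivial surgery to $Y_{k'}$, where $k'\geq k$, is an unknot in a ball. Two slopes as in Proposition~\ref{prop:slope} would thus make $\partial H[d]$ compressible, contrary to Theorem~\ref{thm:jaco}. The quoted theorem includes Property~R and the knot complement theorem, neither of which is needed in the argument above.
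\end{remark}

\section{Five-chains and surgery}\label{sec:five}

The five-chain we construct will come with a curve common to $\beta$ and $\gamma$. In that situation $X$ can be identified directly.

\begin{proposition}\label{prop:double}
Suppose a genus-three trisection diagram for $X$ contains a five-chain $\gamma_2,\beta_1,\alpha_1,\gamma_1,\beta_2$ and has $\beta_3=\gamma_3$. If $H_\alpha\cup H_\beta=Y_k$, then $X$ is the result of surgery on a loop in $\#^k(S^1\times S^3)$.
\end{proposition}

\begin{proof}
Let $Z=\natural^k(S^1\times D^3)$ be the sector bounded by $H_\alpha\cup H_\beta$. The Heegaard diagram $(\beta,\gamma)$ is standard: it is the disjoint union of a common curve and the pairs $\beta_1\cup\gamma_2$ and $\beta_2\cup\gamma_1$, each meeting once. By~\cite[Lemma 13]{GK} (see also~\cite[Section 4]{MSZ}), it follows that $X$ is built from $Z$ by attaching 2-handles along $\gamma_1$ and $\gamma_2$, framed by $\Sigma$, and then 3-handles and a 4-handle.

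Let $P\subset\Sigma$ be the pair of pants bounded by $\alpha_1\cup\beta_2\cup\gamma_2$. Capping off $\alpha_1$ in $H_\alpha$ and $\beta_2$ in $H_\beta$ turns $P$ into a disk in $\partial Z$ that is bounded by $\gamma_2$ and induces the same framing as $\Sigma$. After a small push into $H_\beta$, the curve $\gamma_1$ crosses this disk exactly once, in the cap of $\beta_2$. So $\gamma_2$ is a $0$-framed linking circle of $\gamma_1$.

Let $W$ be the union of $Z$ and the handle along $\gamma_1$. The double of $W$ is also built from $W$ by attaching a 2-handle along a $0$-framed linking circle, and then 3-handles and a 4-handle~\cite[Example 4.6.3]{GS}. A closed 4-manifold is determined by its handles of index at most two~\cite{LP}, so $X\cong\partial(W\times I)$. Since $W\times I$ is $Z\times I$ with one 5-dimensional 2-handle attached, its boundary is the result of surgery on a loop in $\partial(Z\times I)=\#^k(S^1\times S^3)$.
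\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A reducible genus-three trisection is a connected sum of trisections of genus one and two~\cite[Section 3]{MSZ}, so in that case Theorem~\ref{thm:two} identifies $X$. Assume that $\T$ is irreducible.

Label the handlebodies so that a non-separating meridian $\alpha_1$ of $H_\alpha$ is disjoint from a non-separating meridian $d$ of both $H_\beta$ and $H_\gamma$. Cut $H_\alpha$ along $\alpha_1$, and cut $H_\beta$ and $H_\gamma$ along $d$. This gives genus-two handlebodies $A$, $B$, and $C$ with $\partial A=\Sigma_{\alpha_1}$ and $\partial B=\partial C=\Sigma_d$. By irreducibility, $\alpha_1$ and $d$ are not parallel, so each remains essential after compression along the other. Compressing along both therefore gives a surface $T$ consisting of one or two tori. Regarding the neighborhood of each cutting disk as a 2-handle attached to the opposite side, we have
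\begin{equation}\label{eq:split}
H_\alpha\cup H_\beta=A[d]\cup_T B[\alpha_1],\qquad H_\alpha\cup H_\gamma=A[d]\cup_T C[\alpha_1].
\end{equation}

\smallskip
\noindent\emph{Step 1: The curve $d$ is disk-busting in $A$, and $\alpha_1$ is primitive in $B$ and in $C$.}
By Lemma~\ref{lem:reduce}(2), the curve $d$ is neither a meridian nor primitive in $A$, so it is disk-busting by Lemma~\ref{lem:three}. Hence $T$ is incompressible in $A[d]$, by Theorem~\ref{thm:jaco}. The manifolds in~\eqref{eq:split} have free fundamental groups and so contain no incompressible tori. Thus $T$ compresses in both $B[\alpha_1]$ and $C[\alpha_1]$. By Theorem~\ref{thm:jaco} and Lemma~\ref{lem:three}, the curve $\alpha_1$ is a meridian or primitive in each of $B$ and $C$. By Lemma~\ref{lem:reduce}(2), it is a meridian of neither. In particular, $\alpha_1$ does not separate $\Sigma_d$, so $T$ is a single torus.

\smallskip
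Call a cut system for $B$ or $C$ \emph{adapted} if its first curve meets $\alpha_1$ once and its second curve misses $\alpha_1$. Such systems exist: if a meridian $m$ meets $\alpha_1$ once, then the boundary of a neighborhood of $\alpha_1\cup m$ splits off a solid torus, whose meridian serves as the second curve. Fix an adapted cut system $\{\beta_1,\beta_2\}$ for $B$. Among adapted cut systems for $C$, let $\{\gamma_1,\gamma_2\}$ meet $\beta_2$ in the fewest points. Then $B[\alpha_1]$ and $C[\alpha_1]$ are solid tori with meridians $\beta_2$ and $\gamma_2$.

\smallskip
\noindent\emph{Step 2: The curve $\beta_2$ is a meridian of $C[\alpha_1]$, and $H_\alpha\cup H_\beta=Y_k$ with $k\leq1$.}
The manifolds in~\eqref{eq:split} are the Dehn fillings of $A[d]$ along $\beta_2$ and $\gamma_2$. By Proposition~\ref{prop:slope}, these curves are isotopic in $T$, and $k\leq1$.

\smallskip
\noindent\emph{Step 3: The curve $\beta_2$ is primitive in $C$.}
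The curves $\beta_1$ and $\alpha_1$ meet once, so they give different slopes on $\partial C[\beta_2]$. Filling along $\beta_1$ yields $B\cup C$, which is a connected summand of $H_\beta\cup H_\gamma$ and hence is some $Y_j$. Filling along $\alpha_1$ yields $C[\alpha_1]$ with a 2-handle attached along $\beta_2$ and a ball added, which is $S^1\times S^2$ by Step~2. By Proposition~\ref{prop:slope}, the curve $\beta_2$ is not disk-busting in $C$. By Lemma~\ref{lem:three}, it is a meridian or primitive.

Suppose it is a meridian. Cutting $C$ along it leaves a solid torus whose boundary is the union of a disk and a neighborhood $N\subset\Sigma$ of $\alpha_1\cup\beta_1$. A meridian of this solid torus can be isotoped into $N$, and then $\T$ is reducible by Lemma~\ref{lem:reduce}(1). So $\beta_2$ is primitive.

\smallskip
\noindent\emph{Step 4: The curve $\beta_2$ meets $\gamma_1$ once and misses $\gamma_2$.}
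Let $x,y$ be the basis of $\pi_1(C)$ dual to $\gamma_1,\gamma_2$, and let $w$ be the cyclic word that records the intersections of $\beta_2$ with these curves. By Step~2, $w$ is trivial in $\pi_1(C[\alpha_1])=\langle x,y\mid x\rangle$, so its exponent sum in $y$ is zero. By Step~3 and Theorem~\ref{thm:nielsen}, it is conjugate to $x^{\pm1}$. It remains to show that $w$ is cyclically reduced.

If it is not, then some edge of $\beta_2$ has both ends on the same side of one $\gamma_i$. Surgery along this edge gives a cut system for $C$ that meets $\beta_2$ in fewer points. The edge misses $\alpha_1$, so the new system meets $\alpha_1$ at most once, and hence exactly once, since $\alpha_1$ is not a meridian of $C$. Suitably ordered, the new system is adapted. This contradicts the choice of $\{\gamma_1,\gamma_2\}$.

\smallskip
\noindent\emph{Step 5: The trisection contains a five-chain.}
We work in the genus-two surface $F=\Sigma_d$. The curve $\gamma_2$ lies in the four-holed sphere $F-(\alpha_1\cup\beta_2)$. It does not separate $F$, and it is parallel to neither $\alpha_1$ nor $\beta_2$, because it misses $\gamma_1$. So $\alpha_1\cup\beta_2\cup\gamma_2$ divides $F$ into two pairs of pants $P$ and $P'$, each bounded by all three curves. The curve $\gamma_1$ crosses each of them in one arc from $\alpha_1$ to $\beta_2$, and cutting along that arc leaves an annulus with $\gamma_2$ as one boundary circle. Isotope $\gamma_2$ into this annulus in $P$ until $P$ contains no scar of $d$. Then $P$ is a subsurface of $\Sigma$.

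Join a point of $\alpha_1$ to a point of $\gamma_2$ by an arc in $P-\gamma_1$ and by an arc in $P'-\gamma_1$. The resulting curve $\lambda$ meets $\alpha_1$ and $\gamma_2$ once each and misses $\gamma_1$ and $\beta_2$. Dehn twists along $\gamma_2$ preserve these properties. In the torus $F_{\beta_2}$, both $\lambda$ and $\beta_1$ meet $\alpha_1$ once, and $\gamma_2$ is parallel to $\alpha_1$. So after some number of twists along $\gamma_2$, the curve $\lambda$ is isotopic to $\beta_1$ in this torus. It is then a meridian of the solid torus obtained by cutting $B$ along $\beta_2$, and we take it as our new $\beta_1$.

Set $\beta_3=\gamma_3=d$, and extend $\alpha_1$ to a cut system for $H_\alpha$. This gives a diagram for $\T$ in which $\gamma_2,\beta_1,\alpha_1,\gamma_1,\beta_2$ is a five-chain.

\smallskip
Finally, Step~2 and Proposition~\ref{prop:double} show that $X$ is the result of surgery on a loop in $S^4$ or in $S^1\times S^3$. In the first case $X$ is $S^2\times S^2$ or $\CP^2\#\overline{\CP}^2$, and in the second it is $S_p$ or $S_p'$.
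\end{proof}

\begin{remark}
We need to quote Theorem~\ref{thm:two} in genus two only when all $k_i=0$, a case whose proof in~\cite{MZ} also rests on the wave theorem. Every other genus-two trisection is reducible, as follows. If $H_\beta\cup H_\gamma=Y_1$, take a standard diagram with $\beta_2=\gamma_2$. Then $\beta_1$ and $\gamma_1$ are different slopes on $\partial H_\alpha[\beta_2]$, and Proposition~\ref{prop:slope} and Lemmas~\ref{lem:three} and~\ref{lem:reduce} apply in turn. If $H_\beta\cup H_\gamma=Y_2$, these two handlebodies have the same meridians, so a reducing curve for $H_\alpha\cup H_\beta$ reduces the trisection. Thus no part of Theorem~\ref{thm:main} depends on the surgery theorem in Remark~\ref{rmk:known}.
\end{remark}

\end{document}
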